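# Thin-film flow on a heterogeneous substrate – From Young's law to contact angle hysteresis

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a viscous droplet on a substrate whose wettability oscillates on a small scale $\varepsilon$. The droplet obeys the thin-film equation, with a range of mobilities that includes Darcy's law and Navier slip, and Young's law is the only condition on the contact angle. We pass to the limit $\varepsilon\to0$ for all times and for initial drops of arbitrary finite energy. For every contrast of the substrate, the limiting contact points travel a total distance bounded by the dissipated energy. If the contrast is below a constant depending only on the mobility, we identify the limiting law: a contact point advances only at the largest Young angle, recedes only at the smallest one, and is pinned in between. The corresponding dry friction appears in the energy inequality. The main step is a maximum principle for the contact angle, which holds although the equation is of fourth order.

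## 1. Introduction and model

The mathematical theory of viscous flows with moving contact points usually assumes a perfectly homogeneous solid. For a prescribed non-zero angle, Knüpfer and Masmoudi [17] proved well-posedness of Darcy's flow and justified its lubrication approximation. Classical solutions of the thin-film equation were constructed in [15, 16], and weak solutions in [4, 20, 22]. The Stokes problem with a fixed angle was treated recently in [9], and models with friction at the contact point in [7, 11].

Real drops do not have a single contact angle. Their contact lines advance at one angle, recede at a smaller one, and stay at rest in between. The classical explanation of this *hysteresis* is that Young's law holds microscopically, with an angle that varies along the solid [12, 13]. The aim of this paper is to prove this within a hydrodynamic model.

Let $1\le n\le2$. The case $n=1$ is the lubrication limit of Darcy's flow, and $n=2$ describes Navier slip. We consider
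$$
\begin{cases}
h_t+(h^nh_{xxx})_x=0&\text{in }(s_-(t),s_+(t)),\\
h=0,\quad |h_x|=\theta(x/\varepsilon),\quad \dot s_\pm=h^{n-1}h_{xxx}&\text{at }x=s_\pm(t).
\end{cases}\tag{1.1}
$$
Here $\theta$ may be periodic, almost periodic or random. Let $\theta_r=\inf\theta$, $\theta_a=\sup\theta$, and let $V=\pm\dot s_\pm$ be the outward speed. The law that we derive as $\varepsilon\to0$ is
$$
|h_x|=\theta_a\ \text{ if }V>0,\qquad |h_x|\in[\theta_r,\theta_a]\ \text{ if }V=0,\qquad |h_x|=\theta_r\ \text{ if }V<0.\tag{1.2}
$$

Earlier rigorous work concerns drops whose interior is in equilibrium. Pinned equilibria were studied in [6, 24], and quasi-static evolutions with a given hysteresis law in [2, 8]. In [14], a prescribed law for the contact line velocity is homogenized by means of the comparison principle. The emergence of dry friction from oscillating energies goes back to Abeyaratne, Chu and James [1]; see also [21], and [10] for an application to wetting. For the thin-film equation, stick-slip motion has been studied by matched asymptotics and numerics [23]. To our knowledge, (1.2) has not been derived before from a model that resolves the viscous flow.

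Solutions of (1.1) formally satisfy
$$
\frac{d}{dt}\,\frac12\int_{s_-}^{s_+}\big(h_x^2+\theta(x/\varepsilon)^2\big)\,dx=-\int h^nh_{xxx}^2\,dx .\tag{1.3}
$$
Averaging the energy suggests Cassie's angle $\bar\theta=\langle\theta^2\rangle^{1/2}$, which is the wrong answer. The contact point moves by fast jumps, and these dissipate a finite amount of energy in the limit. Since (1.1) has no friction at the contact point, the jumps are not quasi-static. There is also no comparison principle. The difficulty is to show that the capillary ripples left by earlier jumps, on all scales, cannot push the contact point over the next barrier.

We do this by examining a time at which the contact point is further advanced than in its recent past. We test the equation with a self-similar solution of the adjoint linearized problem. The history of the contact point then enters with a sign, and this signed term absorbs the nonlinear errors from all scales. The errors are controlled by a blow-up argument of the type used in partial regularity theory [5, 18].

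*Structure of the paper.* Section 2 contains the definitions and Section 3 the results. In Section 4 we derive the convergence theorems from four propositions, which are proved in Sections 5 and 6. Solutions of (1.1) are constructed in Section 7.

## 2. Setting and notation

### 2.1. Substrates

We assume that $\theta$ is uniformly continuous on $\mathbb R$, that $0<\theta_r<\theta_a<\infty$, and that the following holds.

**(S)** For every $\beta>0$ there are $L,c>0$ with this property. If $U$ is a bounded open interval and $\varepsilon$ is small enough, then $U/\varepsilon$ contains at least $c|U|/\varepsilon$ disjoint intervals of length $L$, in each of which $\theta$ takes a value above $\theta_a-\beta$ and a value below $\theta_r+\beta$.

Periodic and almost periodic functions satisfy (S). By the ergodic theorem, so does almost every realization of a stationary ergodic substrate. We write $\theta_\varepsilon=\theta(\cdot/\varepsilon)$.

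### 2.2. Drops and weak solutions

Let $h\in H^1(\mathbb R)$ be non-negative with compact support and mass $M>0$. Let $s_\pm$ be the extreme points of its support, and define the capillary stress
$$\Pi=(\tfrac12h^2)_{xx}-\tfrac32h_x^2.$$
We call $h$ a *drop* if $\Pi\in H^1(s_-,s_+)$, if $\Pi$ vanishes at every zero of $h$ in $(s_-,s_+)$, and if $\Pi(s_\pm)=-\frac12\vartheta_\pm^2$ with $\vartheta_\pm\in[\theta_r,\theta_a]$.

On $\{h>0\}$ a drop belongs to $H^3_{\rm loc}$, and
$$
\Pi=hh_{xx}-\tfrac12h_x^2=2h^{3/2}(\sqrt h)_{xx},\qquad \Pi_x=hh_{xxx}.\tag{2.1}
$$
We set $J=h^nh_{xxx}$ and $g=h^nh_{xxx}^2$, both extended by zero to $\{h=0\}$, and $D=\int g\,dx$. Thus $J=h^{n-1}\Pi_x$ and $\Pi_x^2=h^{2-n}g$ almost everywhere in $(s_-,s_+)$. If $D<\infty$, then $\vartheta_\pm=|h_x(s_\pm)|$ in the classical sense, by Proposition 4.1.

A *weak solution* is a continuous function $h\ge0$ in $L^\infty(0,\infty;H^1(\mathbb R))$ such that:

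- its support is bounded on bounded time intervals;
- $h(t)$ is a drop for a.e. $t$, and $\int_0^\infty D\,dt<\infty$;
- $h_t+J_x=0$ in distributions on $(0,\infty)\times\mathbb R$.

It is a *Young solution* for a continuous angle $\theta:\mathbb R\to[\theta_r,\theta_a]$ if, in addition, $\vartheta_\pm=\theta(s_\pm)$ for a.e. $t$ and
$$
\Big[\frac12\int_{s_-}^{s_+}(h_x^2+\theta^2)\phi\,dx\Big]_{t_1}^{t_2}+\int_{t_1}^{t_2}\!\!\int_{\{h>0\}} J(\phi h_x)_{xx}\,dx\,dt\le0 .\tag{2.2}
$$
This local form of (1.3) is required for $t_1<t_2$ outside a null set that does not contain $0$. The weight $\phi(x)\ge0$ is any smooth function such that $\operatorname{supp}\phi'$ is compact and $h>0$ on $[t_1,t_2]\times\operatorname{supp}\phi'$.

If the film touches the solid between the contact points, this definition continues it with zero slope there. The solid between $s_-$ and $s_+$ counts as wet.

### 2.3. Scaling and excess

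Put $\delta=3-n$ and $\kappa=4-n$. The rescaling
$$
h\mapsto R^{-1}h(t_0+R^\kappa t,\,x_0+Rx)\tag{2.3}
$$
preserves the equation and all slopes. It replaces $M$, $D$ and $\int D\,dt$ by $M/R^2$, $R^\delta D$ and $R^{-1}\int D\,dt$.

By symmetry, we formulate local statements at the left contact point and write $s=s_-$, $\vartheta=\vartheta_-$. This point advances when $s$ decreases. We call $h$ *flat at scale $R$* if $|h-x_+|\le R/16$ on $[-R^\kappa,0]\times(-\infty,R]$. We define
$$
e(R,a)^2=\frac1{R^{\kappa}}\int_{-R^\kappa}^0\Big(\frac{s^2}{R^2}+\frac1R\int_s^R(h_x-a)^2dx\Big)dt,\qquad
\sigma(R)=\frac1{R^{\kappa+1}}\int_{-R^\kappa}^0|s|\,dt .
$$
Note that $\sigma(R)\le e(R,a)$. We will use Hardy's inequality in the forms
$$
\|f\|_{H^1(0,L)}^2\le C_L\int_0^L(x^2f_{xx}^2+f^2),\qquad \inf_{l\text{ affine}}\|f-l\|^2_{H^1(0,L)}\le C_L\int_0^Lx^2f_{xx}^2 .\tag{2.4}
$$
Unless stated otherwise, constants depend only on $n$ and on positive lower and upper bounds for the angles.

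## 3. Statement and discussion of the results

### 3.1. Statement of results

Let $h_{\rm in}\in H^1(\mathbb R)$ be positive on a bounded open interval and zero elsewhere.

**Theorem 3.1 (Existence).** *For every continuous $\theta:\mathbb R\to[\theta_r,\theta_a]$ there is a Young solution with initial datum $h_{\rm in}$.*

In the next two theorems, $\theta$ is as in Section 2.1, and $h_\varepsilon$ is any Young solution for $\theta_\varepsilon$ with initial datum $h_{\rm in}$.

**Theorem 3.2 (Convergence and pinning).** *Along a subsequence, $h_\varepsilon$ converges to a weak solution $h$, uniformly on bounded time intervals and in $H^1$ for a.e. $t$. The contact points of $h$ are continuous, and for every $T$,*
$$
\operatorname{Var}_{[0,T]}s_\pm\le C(n,\theta,M)\,\liminf_{\varepsilon\to0}\int_0^TD_\varepsilon\,dt .\tag{3.1}
$$
*In particular, they have finite variation on $[0,\infty)$. As $t\to\infty$, $h(t)$ converges uniformly to a parabolic drop with contact angle in $[\theta_r,\theta_a]$.*

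Let $\operatorname{Adv}[t_1,t_2]$ and $\operatorname{Rec}[t_1,t_2]$ be the total distances by which the two contact points of $h$ advance and recede. Our main result is the following.

**Theorem 3.3 (Hysteresis).** *There is $\eta_0=\eta_0(n)>0$ such that the following holds if $\theta_a-\theta_r\le\eta_0(\theta_a+\theta_r)$. Every limit $h$ in Theorem 3.2 satisfies (1.2) at both contact points for a.e. $t$. Moreover, for a.e. $t_1<t_2$, and also for $t_1=0$,*
$$
\Big[\frac12\int h_x^2\,dx\Big]_{t_1}^{t_2}+\int_{t_1}^{t_2}D\,dt+\frac{\theta_a^2}2\operatorname{Adv}[t_1,t_2]-\frac{\theta_r^2}2\operatorname{Rec}[t_1,t_2]\le0 .\tag{3.2}
$$

The thresholds are exact, and $\eta_0$ depends neither on the drop nor on the pattern of the substrate. Defects that occupy an arbitrarily small fraction of the solid therefore determine the macroscopic law.

For periodic $\theta$, let $\bar E=\frac12\int h_x^2+\frac12\bar\theta^2(s_+-s_-)$ be the averaged energy. Then (3.2) reads
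$$
\bar E(t_2)+\int_{t_1}^{t_2}D\,dt+\frac{\theta_a^2-\bar\theta^2}2\operatorname{Adv}+\frac{\bar\theta^2-\theta_r^2}2\operatorname{Rec}\le\bar E(t_1).
$$
Part of the viscous dissipation has thus turned into dry friction.

Theorem 3.2 rules out Cassie's law for every contrast. Indeed, start from a parabola whose width differs by $b$ from that of the parabola with the same mass and angle $\bar\theta$. Under Cassie's law, $h$ would converge to the latter. Then (3.1) and (2.2) would give $|b|\le Cb^2$, which is false for small $b\neq 0$.

Two questions remain open. We do not identify the thresholds for large contrast, and we do not prove uniqueness of weak solutions of the limit problem.

### 3.2. Formal derivation

This subsection only motivates the proof. Linearizing at the wedge $h=x$ gives $w_t+(x^nw_{xxx})_x=0$ with $w(t,0)=-s(t)$. By scaling, the contact angle is then given by a fractional derivative of order $1/\kappa<1$:
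$$
\vartheta(t)=1-c\int_{-\infty}^t\frac{s(t')-s(t)}{(t-t')^{1+1/\kappa}}\,dt',\qquad c>0 .
$$
Suppose that $t$ is a *record time*, that is, $s(t')\ge s(t)$ for $t'<t$. Then the microscopic angle is at most the macroscopic one. An advancing contact point must reach the places where $\theta_\varepsilon\approx\theta_a$, and it first does so at record times. Hence the macroscopic angle must be $\theta_a$. Proposition 4.4 below is the nonlinear version of this observation.

## 4. Proof of Theorems 3.2 and 3.3

### 4.1. Auxiliary results

The first three propositions are proved in Section 5. The first contains a pointwise relative of the inequalities of Bernis [3].

**Proposition 4.1.** *Let $h$ be a drop with $D<\infty$. Then*
$$|h_x|^5\le C(1+Dh^\delta).\tag{4.1}$$
*Moreover, with $\ell=c\min\{M^{1/2},D^{-1/\delta}\}$, we have for $0<r\le\ell$*
$$h(s+r)\ge cr,\qquad |h_x(s+r)-\vartheta|\le C(r/\ell)^{1/2}.\tag{4.2}$$

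**Proposition 4.2.** *Let $h$ be a weak solution.*

*(i) For $0<r\le c\sqrt M$ and $t<t'$,*
$$|s(t')-s(t)|\le Cr+C\int_t^{t'}\big(\sqrt{Dr^{-\delta}}+D\big).\tag{4.3}$$
*In particular, $s$ is continuous.*

*(ii) Let $F$ be smooth, with $F'$ compactly supported. On a time interval $I$ with $|I|\ge1$, the $C^{1/20}$ norm of $F(h)$ is bounded in terms of $F$ and $\int_ID$.*

*(iii) Let $1\le|I|\le11$ and $\omega:=\int_ID+M^{-1}\le c$. Then there are $a\in[\theta_r,\theta_a]$ and $y\in\mathbb R$ such that*
$$
\sup_I|s-y|+\sup_{I\times(-\infty,y+3]}|h-a(x-y)_+|+\int_I\Big(|\vartheta-a|+\int_s^{y+3}(h_x-a)^2dx\Big)dt\le C\omega^{1/40}.\tag{4.4}
$$

**Proposition 4.3.** *(i) Let $h_k\to h\ne0$ uniformly, where the $h_k$ are drops with uniformly bounded supports and dissipations. Then $h$ is a drop, $D\le\liminf D_k$, and*
$$h_k\to h\text{ in }H^1,\qquad s^k_\pm\to s_\pm,\qquad\vartheta^k_\pm\to\vartheta_\pm.\tag{4.5}$$

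*(ii) Let $h_k$ be Young solutions with initial datum $h_{\rm in}$, exponents $n_k\to n$ and arbitrary continuous angles $\theta_k:\mathbb R\to[\theta_r,\theta_a]$. A subsequence converges to a weak solution $h$, uniformly on bounded time intervals, and (4.5) holds for a.e. $t$. For every $\phi$ admissible for $h$, the double integral in (2.2) is lower semicontinuous along this subsequence.*

Multiplying $h$ and $t$ by constants, we may normalize
$$[\theta_r,\theta_a]=A:=[1-\eta,1+\eta].$$
The central estimate is proved in Section 6. Its constants depend only on $n$, and not on the modulus of continuity of the angle.

**Proposition 4.4.** *There are $e_*,\eta_0,C>0$ and $\lambda\in(0,\frac14]$ with the following property. Let $\eta\le\eta_0$, and let $h$ be a Young solution for $\theta:\mathbb R\to A$ that is flat at scale $1$. Let $a\in A$ and $e:=e(1,a)\le e_*$. Then $|s(0)|\le C(e+\eta)$. If $s(0)=0$, then $h(0,\lambda^k)\ge\lambda^k/2$ for all $k\ge0$, and*
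$$
\theta(0)\le a+Ce\quad\text{if }s\ge0\text{ on }[-1,0],\qquad\quad
\theta(0)\ge a-Ce\quad\text{if }s\le0\text{ on }[-1,0].\tag{4.6}
$$

### 4.2. Proof of Theorem 3.2

Convergence and continuity follow from Propositions 4.3 and 4.2. To prove (3.1), put $\beta=(\theta_a-\theta_r)/4$ and $\vartheta_\varepsilon=\theta_\varepsilon\circ s_\varepsilon$. We claim that there is $\alpha=\alpha(n,\theta,M)>0$ such that, for $\varepsilon\le1$,
$$
|\vartheta_\varepsilon(t_2)-\vartheta_\varepsilon(t_1)|\ge2\beta\quad\Longrightarrow\quad t_2-t_1\ge\alpha\ \text{ or }\ \int_{t_1}^{t_2}D_\varepsilon\ge\alpha^2\varepsilon.\tag{4.7}
$$
Suppose that both conclusions fail, and let $r=\alpha\varepsilon$. By (4.3), $s_\varepsilon$ moves by at most $C\alpha\varepsilon$ on subintervals of $[t_1,t_2]$ of length at most $r^\kappa$. For small $\alpha$, the angle $\vartheta_\varepsilon$ therefore varies by at most $\beta/4$ on such subintervals.

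Let $R_j=2^{-j}(t_2-t_1)^{1/\kappa}$, and let $b_j$ be the mean of $\vartheta_\varepsilon$ over $[t_1,t_1+R_j^\kappa]$. By (4.4) at scale $R_j$,
$$
\sum_{R_j\ge r}|b_j-b_{j+1}|\le C\sum_{R_j\ge r}\Big(\frac{\alpha r}{R_j}+\frac{R_j^2}M\Big)^{1/40}\le\frac\beta4
$$
if $\alpha$ is small. Hence $|b_0-\vartheta_\varepsilon(t_1)|\le\beta/2$. Intervals ending at $t_2$ give the same bound for $\vartheta_\varepsilon(t_2)$. This contradicts the hypothesis of (4.7).

Now let $t<t'$ be times at which $s_\varepsilon\to s$. By (S) and continuity of $s_\varepsilon$, for small $\varepsilon$ the hypothesis of (4.7) holds on at least $c|s(t')-s(t)|/\varepsilon$ disjoint subintervals of $[t,t']$. At most $(t'-t)/\alpha$ of them have length $\alpha$ or more. Thus $|s(t')-s(t)|\le C\liminf\int_t^{t'}D_\varepsilon$. Summing over partitions gives (3.1). By (2.2), the right-hand side of (3.1) is bounded independently of $T$.

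Finally, let $t_k\to\infty$. Choose $t_k'$ with $t_k'-t_k\to0$ and $D(t_k')\to0$. By Propositions 4.2(ii) and 4.3(i), every limit point of $h(t_k)$ is a drop with $D=0$. Its stress is a negative constant, so it has no interior zero and is a parabola. This parabola is determined by its mass and by $\lim_{t\to\infty}s_\pm(t)$. ∎

### 4.3. Proof of Theorem 3.3

*Step 1: Record times of the limit.* Suppose that, after a rescaling (2.3), the limit $h$ satisfies (4.4) on an interval $I\supset[t_0-3,t_0]$ with small $\omega$. We claim that
$$
s>s(t_0)\text{ on }[t_0-2,t_0)\quad\Longrightarrow\quad a\ge\theta_a-C\omega^{1/80}.\tag{4.8}
$$
In the same way, $s<s(t_0)$ on $[t_0-2,t_0)$ implies $a\le\theta_r+C\omega^{1/80}$.

We first show that $s_\varepsilon\to s$ uniformly on $[t_0-2,t_0]$. Let $t$ lie in this interval and let $\varepsilon$ be small. With origin $(t,y)$, the solution $h_\varepsilon$ is flat at scale $1$ and has excess at most $C\omega^{1/80}$, by (4.4) and (4.5). Proposition 4.4 gives $|s_\varepsilon(t)-y|\le C(\omega^{1/80}+\eta)$. After decreasing $\eta_0$, we may apply it again with origin $(t,s_\varepsilon(t))$, and obtain
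$$h_\varepsilon(t,s_\varepsilon(t)+\lambda^k)\ge\lambda^k/2\qquad\text{for all }k.$$
Uniform convergence of $h_\varepsilon$ now gives $s_\varepsilon\ge s-o(1)$. The bound $s_\varepsilon\le s+o(1)$ follows from uniform convergence and the continuity of $s$.

Choose $b>0$ such that $s>s(t_0)+3b$ on $[t_0-2,t_0-1]$. By (S), there are points $y_\varepsilon\in(s(t_0)+b,s(t_0)+2b)$ with $\theta_\varepsilon(y_\varepsilon)\to\theta_a$. The first time $t_\varepsilon\ge t_0-2$ at which $s_\varepsilon=y_\varepsilon$ lies in $(t_0-1,t_0)$. Applying (4.6) with origin $(t_\varepsilon,y_\varepsilon)$ proves (4.8).

*Step 2: The pointwise law.* We already know that $\vartheta\in[\theta_r,\theta_a]$ almost everywhere. Let $t_0>0$ be a Lebesgue point of $D$ and $\vartheta$ at which $\dot s(t_0)$ exists and is negative. Apply (4.4) to $[t_0-3R^\kappa,t_0]$ at scale $R$. As $R\to0$, we have $\omega\to0$ and $a\to\vartheta(t_0)$. Hence (4.8) gives $\vartheta(t_0)=\theta_a$. The case $\dot s(t_0)>0$ is symmetric, and (1.2) follows.

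*Step 3: A partition of time.* Fix $t_1<t_2$ outside the exceptional null sets, and a small $\alpha>0$. Divide $[t_1,t_2]$ into intervals $I_1,\dots,I_N$ of equal length $R^\kappa$, and let $I_i^*=\bigcup_{|j-i|\le5}I_j$. With $\ell$ from Proposition 4.1, put
$$
\mathcal D_R(t)=\int_{\operatorname{dist}(x,\{s_\pm\})<3R}g\,dx+D\,\mathbf 1_{\{\ell<3R\}} .
$$
By dominated convergence, $\int\mathcal D_R\,dt\to0$ as $R\to0$. Choose non-exceptional times $\tau_i\in I_i$ at which $\mathcal D_R$ is at most twice its mean over $I_i$. Set $\tau_0=t_1$ and $\tau_{N+1}=t_2$, and let $\Delta_i$ denote the increment over $[\tau_i,\tau_{i+1}]$.

Call $i$ *good* if $6\le i\le N-5$ and $\int_{I_i^*}D\le\alpha R$. There are $O(1/(\alpha R))$ bad indices. Since $\kappa>1$, the union $B$ of the bad $I_i^*$ satisfies $|B|\to0$. By (4.3),
$$
\sum_{i\text{ bad}}|\Delta_is_\pm|\le CR+\frac C\alpha\int_BD\to0 .
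$$
Since $s_\pm$ is continuous and of bounded variation, $\sum_i|\Delta_is_\pm|$ converges to its variation. Hence the variation of $s_\pm$ on the bad intervals also tends to zero. For these intervals we use the limit of (2.2) with $\phi=1$:
$$
\Delta_i\frac12\int h_x^2+\int_{\tau_i}^{\tau_{i+1}}D\le C\sum_\pm|\Delta_is_\pm|.\tag{4.9}
$$

*Step 4: Good intervals.* Let $i$ be good and rescale to $R=1$. For large $N$, (4.4) holds on $I_i^*$ with some $a_i$, $y$ and $\omega\le2\alpha$.

Let $p(t)$ be the projection of $h(t)$ onto quadratic polynomials, with respect to a smooth weight supported in $(y+1,y+2)$. The equation gives $|\dot p|\le C\mathcal D_R^{1/2}$. Fix $p=p(\tau_i)$ and put $f=h_x-p_x$. Then $|p_x-a_i|\le C\alpha^{1/40}$ on $[y-1,y+2]$, and for a.e. $t\in I_i^*$,
$$
\int_s^{y+2}f^2+\int_{y+1}^{y+2}f_x^2\le C\mathcal D_R(t)+C\int_{I_i^*}\mathcal D_R .\tag{4.10}
$$
On $(y+1,y+2)$ this is Poincaré's inequality. On the remaining part it follows from (4.2) and (2.4) if $\ell\ge3$. If $\ell<3$, then $D\ge c$, and it follows from (4.1).

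Let $\phi$ decrease from $1$ to $0$ on $[y+1,y+2]$. We have
$$
\frac12\int h_x^2\phi=\frac12\int_s^\infty f^2\phi-\int h(p_x\phi)_x-\frac12\int_s^\infty p_x^2\phi .\tag{4.11}
$$
The time derivative of $\int h(p_x\phi)_x$ is $\int J(p_x\phi)_{xx}$. Let $\tilde\phi$ be the analogous cutoff at $s_+$. For the weight $1-\phi-\tilde\phi$, the term with $\theta_\varepsilon$ in (2.2) is constant in time, so that inequality passes to the limit. Adding (4.11) and its counterpart at $s_+$ gives
$$
\Delta_i\frac12\int h_x^2+\int_{\tau_i}^{\tau_{i+1}}D\le\frac12\int_{s(\tau_i)}^{s(\tau_{i+1})}p_x^2+\Delta_i\frac12\int_s^\infty f^2\phi+\int_{\tau_i}^{\tau_{i+1}}\!\!\int J(\phi f)_{xx}+(\text{terms at }s_+).
$$
By (4.10), the second and third terms on the right are at most $C\int_{I_i^*}\mathcal D_R$. The first is at most
$$\tfrac12a_i^2(\operatorname{Rec}_i-\operatorname{Adv}_i)+C\alpha^{1/40}(\operatorname{Rec}_i+\operatorname{Adv}_i),$$
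where $\operatorname{Adv}_i$ and $\operatorname{Rec}_i$ refer to $s$ on $[\tau_i,\tau_{i+1}]$. These bounds are invariant under (2.3).

*Step 5: Summation.* Parametrized by its variation, $s$ is Lipschitz with derivative $\pm1$ almost everywhere. Hence almost every $t$, with respect to the advancing variation, satisfies $s>s(t)$ on some interval $[t-\tau,t)$. The intervals $[\tau_i,\tau_{i+1}]$ that contain no such time with $\tau=2R^\kappa$ therefore carry a total advance $o(1)$ as $R\to0$. On all other good intervals, (4.8) gives $a_i\ge\theta_a-C\alpha^{1/80}$.

The receding variation is treated in the same way. We sum the bounds of Step 4 and (4.9), and let $R\to0$ and then $\alpha\to0$. This proves (3.2). ∎

## 5. Estimates for weak solutions

**Proof of Proposition 4.1.** Consider a point where $h=H>0$ and, by symmetry, $h_x=S>0$. Suppose that $S\ge4\theta_a$ and $DH^\delta\le cS^5$. Rescale heights by $H$ and lengths by $H/S$. Then $h(0)=h_x(0)=1$, $D\le c$, and $\Pi\ge-\frac1{32}$ at all zeros of $h$ in $[s_-,s_+]$.

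Suppose first that $\Pi(0)\le-\frac14$. Going to the left, we have $\Pi\le-\frac14+\sqrt{2D}\le-\frac18$ as long as $0<h\le1$ and $x\ge-2$. By (2.1), $\sqrt h$ is concave there, so $\sqrt h\le1+x/2$. We reach a zero of $h$ with $\Pi\le-\frac18$, a contradiction.

Otherwise $h_{xx}(0)>\frac14$. As long as $h_{xx}\ge\frac18$ on $[0,x]$, we have $h\ge1+x^2/16$ and
$$|h_{xx}(x)-h_{xx}(0)|^2\le D\int_0^xh^{-n}\le CD.$$
For small $c$, the bound $h_{xx}\ge\frac18$ thus persists for all $x>0$. This contradicts the compact support, and (4.1) follows.

For (4.2), rescale so that $\min\{M^{1/2},D^{-1/\delta}\}=1$ and $s=0$. By (4.1), $h\le Cx$ on $(0,1)$. For a small constant $r_0$ we therefore have $s_+>r_0$ and $\Pi\le-\theta_r^2/4$ on $(0,r_0)$. On this interval, $h>0$ and $(\sqrt h)_{xx}\le-cx^{-3/2}$.

Concavity gives $(\sqrt h)_x(r_0/2)\ge-C$. Hence $(\sqrt h)_x\ge cx^{-1/2}$ and $h\ge cx$ on a smaller interval $(0,r_1)$. Since $n\le2$, (2.4) gives $\|h_x\|_{H^1(0,r_1)}\le C$. Finally, $hh_{xx}\to0$ along a sequence $x\to0$, so (2.1) gives $h_x(0)=\vartheta$. ∎

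**Proof of Proposition 4.2.** *(i)* Let $m(t,x)=\int_{-\infty}^xh$, and let $x_0$ lie to the left of the support during $[t,t']$. Put
$$S_\rho=x_0+\int_{x_0}^\infty(1-m/\rho^2)_+\,dx .$$
Then $S_\rho\ge s$, and $S_\rho\to s$ as $\rho\to0$. The function $S_\rho$ is absolutely continuous in time, with $\dot S_\rho=\rho^{-2}\int_{\{m<\rho^2\}}J$.

Let $H$ be the supremum of $h$ on $\{m<\rho^2\}$. By (4.1), $H^2\le C\rho^2(1+DH^\delta)^{1/5}$, and so $H\le C\rho(1+D\rho^\delta)^{1/8}$. Therefore
$$
|\dot S_\rho|\le\rho^{-1}\sqrt{DH^{n-1}}\le C\big(\sqrt{D\rho^{-\delta}}+D\big).\tag{5.1}
$$
By (4.2), $S_\rho\le s+C_1\rho$ whenever $\rho\le c_1\ell$. Let $\rho_j=2^{-j}r$ and
$$S=\min_{0\le j\le N}(S_{\rho_j}-4C_1\rho_j).$$
An index $j\ge1$ can attain the minimum only if $\rho_{j-1}>c_1\ell$, since otherwise $j-1$ gives a smaller value. As $r\le c\sqrt M$, this forces $\rho_j^{-\delta}\le CD$. Hence (5.1) gives $|\dot S|\le C(\sqrt{Dr^{-\delta}}+D)$ almost everywhere. As $N\to\infty$, $S$ converges at every time to a number in $[s-4C_1r,s]$. This proves (4.3).

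*(ii)* We have $F(h)_t=-(F'(h)J)_x+F''(h)h_xJ$. Let $\psi_r$ be a mollifier in $x$ of width $r\le1$. By (4.1),
$$
|F(h)-\psi_r*F(h)|\le Cr(1+D)^{1/5},\qquad|\partial_t\psi_r*F(h)|\le C\sqrt D\,\big(r^{-3/2}+r^{-1/2}(1+D)^{1/5}\big).
$$
By Hölder's inequality, the mean oscillation of $F(h)$ on rectangles of duration $r^4$ and width $r$ is at most $Cr^{1/5}$. Campanato's criterion gives the claim.

*(iii)* Let $y$ be a value of $s$ on $I$. Then (4.3) with $r=\omega^{1/4}$ gives $|s-y|\le C\omega^{1/4}$. Let $G\subset I$ be the set where $D\le\sqrt\omega$, so that $|I\setminus G|\le\sqrt\omega$. For $t\in G$, (4.2) gives $|h_x-\vartheta(t)|\le C\omega^{1/8}$ on $(s,y+3)$.

Take $F$ non-decreasing with $F(h)=h$ on $[0,4\theta_a]$. By the estimate in (ii), $\psi_1*F(h)$ changes by at most $C\sqrt\omega$ during $I$. Hence $\vartheta$ oscillates by at most $C\omega^{1/8}$ on $G$. Let $a$ be one of its values there.

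Part (ii) extends the resulting bound for $h-a(x-y)_+$ from $G$ to $I$, with an error $C\omega^{1/40}$. On $I\setminus G$, the integrand in (4.4) is at most $C(1+D)$ by (4.1). ∎

**Proof of Proposition 4.3.** *(i)* The $h_k$ are uniformly Lipschitz, and the $\Pi_k$ are bounded in $H^1$. Along a subsequence, the endpoints converge, and the $\Pi_k$, extended by constants, converge uniformly to some $\Pi$.

On an interval where $\Pi\le-c$, the functions $\sqrt{h_k}$ are uniformly concave, so $h>0$ in its interior. In particular, the limits of $s_\pm^k$ are the extreme points of the support of $h$. On an interval where $\Pi\ge c$, we have $h_{k,xx}\ge c/(2h_k)$. So $\int1/h_k$ is bounded, and the Lipschitz function $h$ is again positive. Thus $\Pi=0$ at all interior zeros of $h$.

On $\{h>0\}$ the convergence is locally $C^2$, and (2.1) holds. Hence $hh_x$ is Lipschitz with derivative $\Pi+\frac32h_x^2$ on $(s_-,s_+)$, and $h$ is a drop. It follows that $\frac32h_{k,x}^2=(\frac12h_k^2)_{xx}-\Pi_k$ converges to $\frac32h_x^2$ in distributions. This gives (4.5). The bound for $D$ is weak lower semicontinuity on $\{h>0\}$.

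*(ii)* Inequality (2.2) bounds the energy and the dissipation. Proposition 4.2 then gives a uniformly convergent subsequence. By Fatou's lemma and (i), $h(t)$ is a drop for a.e. $t$.

For each $K$, the errors in (4.5), multiplied by $\mathbf 1_{\{D_k\le K\}}$, tend to zero for a.e. $t$. Since $|\{D_k>K\}|\le C/K$, (4.5) holds in measure, and hence almost everywhere along a subsequence.

Locally in $\{h>0\}$, $h_k$ converges weakly in $L^2H^3$ and strongly in $L^2H^2$. On $\{h_k\le\rho\}$ with $\rho\le 1$, we have $\|J_k\|_{L^2}\le C\rho^{1/2}$. Hence $J_k\rightharpoonup J$, and the equation passes to the limit. In the integrand $\phi g+J(2\phi'h_{xx}+\phi''h_x)$ of (2.2), the first term is lower semicontinuous and the others converge. ∎

## 6. Uniform estimates at a record time

In this section we prove Proposition 4.4. For $a\in A$ we write $w=h-ax$ and $f=w_x$ on $x\ge s$. Note that $w(s)=-as$.

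### 6.1. Energy estimates

**Lemma 6.1.** *Let $h$ be a Young solution that is flat at scale $1$, and let $e=e(1,a)$ and $\eta$ be small. Put $q^2=e^2+\eta\sigma(1)+\eta|s(0)|$. Then, for $t\in[-\frac12,0]$,*
$$
\int_{-1/2}^0\int_s^{1/2}g\le Cq^2,\qquad\int_s^{1/2}f^2dx+\max_{[s,1/2]}w^2\le C\big(q^2+\eta|s(t)|\big).\tag{6.1}
$$
*In particular, $|s|+|h-x_+|\le C(e+\eta)$ on $[-\frac12,0]\times(-\infty,\frac12]$.*

*Proof.* Let $\phi=\chi^4$, where $\chi$ decreases from $1$ to $0$ on $[\frac12,1]$. Combining (2.2) with (4.11) for $p=ax$ gives
$$
\Big[\frac12\int_s^\infty f^2\phi\Big]_{t_1}^t+\int_{t_1}^t\!\int J(\phi f)_{xx}\le\frac12\int_{s(t_1)}^{s(t)}(\theta^2-a^2)\le C\eta\big(|s(t_1)|+|s(t)|\big).
$$
On $[\frac12,1]$, $h$ is bounded above and below. On this interval we also have $\int\chi^2f_x^2\le\nu\int\chi^4f_{xx}^2+C_\nu\int f^2$ for every $\nu>0$. Therefore
$$\int J(\phi f)_{xx}\ge\frac12\int\phi g-C\int_{1/2}^1f^2.$$
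Choose $t_1\in(-1,-\frac12)$ at which $\int_s^1f^2+s^2\le Ce^2$ and $|s|\le C\sigma(1)$. This gives the bound for $\int f^2$ for a.e. $t$, and for all $t$ by lower semicontinuity. Letting $t\to0$ gives the bound for $g$.

A smooth average of $w$ over $(\frac14,\frac12)$ is $O(e)$ at time $t_1$. By the equation, it then changes by at most $Cq$. Hence
$$a^2s^2\le\max_{[s,1/2]} w^2\le C(1+|s|)(q^2+\eta|s|).$$
For small $e$ and $\eta$ this implies $|s|\le1$, first at $t=0$ and then for all $t\in[-\frac12,0]$. This gives (6.1), and Young's inequality gives the last assertion. ∎

**Lemma 6.2.** *Let $h$ be a drop with $D<\infty$, $|s|\le\frac18$ and $h(\frac12)>0$. If $\eta$ and $\Lambda:=\int_s^{1/2}(f^2+g)$ are small, then $\|f\|^2_{C^{1/2}[s,1/4]}\le C\Lambda$.*

*Proof.* On $(s,\frac12)$ we have $h\le C$ and $|\Pi+\frac12\vartheta^2|\le C\sqrt\Lambda$. So $h>0$ and $\sqrt h$ is concave there. Choose $x_1\in(\frac14,\frac12)$ with $|f(x_1)|\le2\sqrt\Lambda$. By concavity, $h_x>0$ on $(s,x_1)$. At an interior minimum of $h_x$ we have $h_x^2=-2\Pi$. Hence $h_x\ge\frac12$ on $(s,x_1)$, and (2.4) applies. ∎

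### 6.2. Decay of the excess

**Lemma 6.3.** *Let $W$ satisfy $\iint(W^2+W_x^2+x^nW_{xxx}^2)\le1$ on $(-\frac12,0)\times(0,\frac12)$. Suppose that $W_t+(x^nW_{xxx})_x=0$, with zero flux at $x=0$, and that either $W(\cdot,0)=0$ or $W_x(\cdot,0)=0$. Then $W$ and $W_t$ are bounded by $C$ in $L^\infty(-\frac14,0;H^2(0,\frac14))$.*

*Proof.* By (2.4), $W\in L^2H^2$. After mollification we may assume that $W$ is smooth in time. Interior parabolic estimates bound all derivatives at $x=\frac14$ for $t\ge-\frac25$.

For $v=\partial_t^kW$, the flux is $j=x^nv_{xxx}=-\int_0^xv_t=O(x)$. Hence $v_{xx}=O(|\log x|)$. Let $A_k=\int_0^{1/4}v_x^2$ and $B_k=\int_0^{1/4}x^nv_{xxx}^2$. Then
$$
\tfrac12\dot A_k+B_k=[v_xv_t+jv_{xx}]_0^{1/4},\qquad\tfrac12\dot B_k+A_{k+1}=[v_tv_{tx}+jv_{txx}]_0^{1/4}.
$$
Under either boundary condition, the terms at $x=0$ vanish. Starting from $\int B_0\,dt\le1$ and using cutoffs in time, we bound successively $\sup B_0+\int A_1$, then $\sup A_1+\int B_1$, and then $\sup B_1$. Now apply (2.4). ∎

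The next lemma covers both the pinned and the freely moving contact point. It is essential that its error term is linear in $\sigma$.

**Lemma 6.4.** *There are $\lambda\in(0,\frac14]$ and $C_0$ with the following property. Let $h$ be a Young solution that is flat at scale $1$, with $s(0)=0$. If $e=e(1,a)$ and $\eta$ are small enough, then*
$$\min_{a'\in A}e(\lambda,a')^2\le\tfrac14e^2+C_0\eta\,\sigma(1).$$

*Proof.* Fix $\lambda$ and suppose that the claim fails. Then there is a sequence of counterexamples with $e,\eta\to0$ and $C_0\to\infty$. We omit its index. Since $e(\lambda,a)\le C_\lambda e$, we have $\eta\sigma=o(e^2)$ and $q/e\to1$. Along a subsequence,
$$\eta=o(e)\qquad\text{or}\qquad\sigma=o(e).\tag{6.2}$$

By Lemma 6.1, $h\to x_+$ and $s\to0$ uniformly. For each $\rho>0$, $w/e$ is bounded in $L^2H^3\cap H^1H^{-1}$ on $(-\frac12,0)\times(\rho,\frac12)$. Along a subsequence it converges there, in $L^2H^2\cap C^0L^2$, to a function $W$.

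By (6.1), the $L^1$ norms of $(h-ax_+)/e$ and $J/e$ on $\{x<\rho\}$ tend to zero as $e\to0$ and then $\rho\to0$. Hence $W$ solves the linear equation with zero flux. It satisfies the integral bound of Lemma 6.3 with a constant independent of $\lambda$.

We next exclude concentration at the contact point. Lemma 6.2 applies outside a set $N$ of times with $|N|\le Ce^2$. By (6.1) and $|f(s)|\le2\eta$,
$$
\int_N\Big(s^2+\int_s^{1/2}f^2\Big)\le C(e^4+\eta\sigma)=o(e^2),\qquad\int_N|f(s)|=o(e).
$$
Outside $N$, $f/e$ is bounded in $L^2C^{1/2}$. Consequently $\mathbf 1_{\{x>s\}}f/e\to \mathbf 1_{\{x>0\}}W_x$ in $L^2$, and
$$
-s/e\to W(\cdot,0)\ \text{ in }L^2,\qquad(\theta(s)-a)/e\to W_x(\cdot,0)\ \text{ in }L^1 .
$$
By (6.2), one of the two boundary conditions of Lemma 6.3 holds. Moreover, (6.1) at $t=0$ gives $|W(0,x)|\le C\sqrt x$, so $W(0,0)=0$. Lemma 6.3 now yields
$$|W(t,0)|\le C|t|,\qquad|W_x(t,x)-W_x(0,0)|\le C(\sqrt x+|t|).$$
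Let $a'\in A$ be the mean of $\theta(s(t))$ over $(-\lambda^\kappa,0)$. Since $\kappa\ge2$, we obtain $\limsup e(\lambda,a')^2/e^2\le C\lambda$. This is a contradiction if $C\lambda<\frac14$. ∎

### 6.3. A self-similar test function

**Lemma 6.5.** *There is $Z\in C^2[0,\infty)\cap C^\infty(0,\infty)$, rapidly decreasing at infinity with all derivatives, such that*
$$\kappa(y^nZ'')'=yZ,\qquad\int_0^\infty Z=1,\qquad Z(0)>0 .$$

*Proof.* For the Mellin transform $\hat Z(z)=\int_0^\infty y^{z-1}Z\,dy$, the equation reads
$$\hat Z(z+\kappa)=-\kappa z(z+1)(z+2-n)\hat Z(z).$$
It is solved by
$$
\hat Z(z)=\kappa^{4z/\kappa}\,\frac{\Gamma(z/\kappa)\,\Gamma((z+1)/\kappa)}{\Gamma((2-z)/\kappa)} .
$$
This function decays exponentially on vertical lines and has no poles in $\Re z>0$. Its inverse transform is therefore smooth and rapidly decreasing.

Shifting the contour across the simple poles at $0$, $-1$ and $-\kappa$ gives
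$$Z=z_0+z_1y+z_2y^\kappa+O(y^{\kappa+1/2}),$$
and this expansion may be differentiated. Since $\kappa\ge2$, we get $Z\in C^2[0,\infty)$. Finally, $z_0=\kappa\Gamma(1/\kappa)/\Gamma(2/\kappa)$ and $\int Z=\hat Z(1)$ are both positive. We divide by $\hat Z(1)$. ∎

Extend $Z$ to a $C^2$ function on $\mathbb R$ and put
$$
\zeta_1(y)=-\frac1{\kappa y}\int_0^yuZ(u)\,du,\qquad\Phi(y)=-Z'(0)+\int_0^y|u|^{1-n}\zeta_1(u)\,du .
$$
Then $\zeta_1\in C^2$, $y\zeta_1\in C^4$, $\zeta_1(0)=0$ and $\zeta_1'(0)=-Z(0)/(2\kappa)$. For $y\ge0$ we have $\Phi=-Z'$. With $\rho=\tau^{1/\kappa}$, the function $\Psi(\tau,x)=\rho^{-2}\Phi(x/\rho)$ therefore satisfies
$$
\Psi_\tau+(x^n\Psi_x)_{xxx}=0\quad\text{for }x>0,\qquad\int_0^\infty x\Psi\,dx=1.\tag{6.3}
$$

### 6.4. Proof of Proposition 4.4

The bound for $s(0)$ is part of Lemma 6.1. From now on let $s(0)=0$.

*Step 1: Flatness at all scales.* Let $R_k=\lambda^k$ and $a_0=a$. For $k\ge1$, let $a_k\in A$ minimize $e(R_k,\cdot)$. Put
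$$e_k=e(R_k,a_k),\qquad\sigma_k=\sigma(R_k),\qquad q_k^2=e_k^2+\eta\sigma_k.$$
Suppose that $h$ is flat at scale $R_k$ and that $e_k\le e_*$. If $e_*$ and $\eta_0$ are small, Lemma 6.1 gives flatness at scale $R_{k+1}$. Lemma 6.4 and $\sigma_k\le e_k$ give $e_{k+1}^2\le\frac12e_k^2+C_0^2\eta^2$, which is at most $e_*^2$ if $\eta_0$ is small relative to $e_*$.

By induction, $h$ is flat at every scale $R_k$. In particular, $h(0,\lambda^k)\ge\lambda^k/2$. Summing the estimate of Lemma 6.4, we obtain
$$
\sum_{k\le K}q_k^2\le Ce_0^2+C\eta\sum_{k\le K}\sigma_k .\tag{6.4}
$$
Comparing consecutive scales also gives $e_{k+1}+|a_{k+1}-a_k|\le Ce_k$.

*Step 2: An almost monotone quantity.* Let $I_k=(-R_k^\kappa,-R_{k+1}^\kappa]$. Put $a(t)=a_k$ on $I_k$, and $\tau(t)=\int_t^0a(t')^n\,dt'$. Then $\rho=\tau^{1/\kappa}$ is comparable to $R_k$ on $I_k$. Let $\chi$ decrease from $1$ to $0$ on $[\frac14,\frac12]$, and define
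$$
\varphi(t,x)=\chi(x)\Psi(\tau(t),x),\qquad\zeta=|x|^{n-1}\varphi_x,\qquad P(t)=a_0+\int(h-a_0x_+)\varphi\,dx .
$$
By (6.3), for every $k$,
$$
P=a_k+\int(h-a_kx_+)\varphi\,dx+(a_0-a_k)\int_0^\infty x(1-\chi)\Psi\,dx .\tag{6.5}
$$
We claim that, for $k\ge1$,
$$
\int_{I_k}\Big|\dot P+\frac{Z(0)\,a_k^{n+1}}{\kappa\,\rho^{\kappa+1}}\,s\Big|\,dt\le C2^{-k}e_0+C\sum_{j\le k}2^{j-k}q_j^2 .\tag{6.6}
$$

Fix $k$, write $a=a_k$, and define $w$ and $f$ with this slope. The derivative of the first integral in (6.5) is
$$
\int(h-ax_+)\varphi_t+a^{n-1}\int_s^\infty\Pi_x\zeta+\int_s^\infty\big(h^{n-1}-|ax|^{n-1}\big)\Pi_x\varphi_x .\tag{6.7}
$$
By the definition of $\Pi$,
$$\int_s^\infty\Pi_x\zeta=\tfrac12\vartheta^2\zeta(s)+\int_s^\infty\big(\tfrac32h_x^2\zeta_x+hh_x\zeta_{xx}\big).$$
We insert $h=ax+w$ and integrate by parts, using $w(s)=-as$. This gives the exact identity
$$
\begin{aligned}
\int_s^\infty\Pi_x\zeta={}&2a^2s\,\zeta_x(s)+\tfrac12(\vartheta^2-a^2)\zeta(s)+a^2s^2\zeta_{xx}(s)\\
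&-a\int_s^\infty w\,(x\zeta)_{xxx}+\int_s^\infty\big(\tfrac32f^2\zeta_x+wf\zeta_{xx}\big).
\end{aligned}\tag{6.8}
$$
By (6.3) and the choice of $\tau$, we have $\varphi_t=a^n(x\zeta)_{xxx}$ on $(0,\frac14)$. So the integrals in (6.7) that are linear in $w$ cancel on this interval.

For $x\ge\frac14$, the function $\Psi$ and its derivatives are smaller than any power of $R_k$. We also have $|a_k-a_0|\le C^ke_0$ and $\int_{-1/2}^0\int_{1/4}^{1/2}|h-a_0x|\le Ce_0$. Hence the linear terms on $[\frac14,\frac12]$, together with the last term of (6.5), contribute at most $C2^{-k}e_0$ to (6.6).

To estimate the remaining terms, we rescale so that $R_k=1$. By Lemma 6.1 at scale $R_{k-1}$, we have $|s|\le C$ on $I_k$.

- The boundary terms in (6.8) equal $2a^2\zeta_x(0)s+O(\eta|s|+s^2)$. After multiplication by $a^{n-1}$, they produce the leading term in (6.6).
- The region between $0$ and $s$ contributes at most $C(s^2+|s|\max|w|)$ to the linear terms, where the maximum is over $[s,R_{k-1}/2]$.
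- Since $0\le n-1\le1$, we have $\big|h^{n-1}-|ax|^{n-1}\big|\le|ax|^{n-2}|w|$. The last integrand in (6.7) is thus at most $C|w\,\Pi_x\,\zeta/x|$.

Flatness gives $\Pi_x^2\le C(1+|x|)g$. Hence, for every $N$, the remaining terms are bounded by
$$
C\eta|s|+C\max_{[s,R_{k-1}/2]}w^2+C_N\int_s^{R_0/2}(1+|x|)^{-N}(w^2+f^2+g)\,dx .\tag{6.9}
$$
For $j<k$ and $t\in I_k$, Lemma 6.1 at scale $R_j$ gives
$$
\frac1{R_j}\int_s^{R_j/2}f^2+\frac1{R_j^2}\max_{[s,R_j/2]}w^2\le C\Big(q_j^2+|a_j-a_k|^2+\eta\frac{|s(t)|}{R_k}\Big),\qquad\frac1{R_j}\int_{I_k}\int_s^{R_j/2}g\le Cq_j^2 .
$$
We use these bounds with $j=k-1$ on $[s,R_{k-1}/2]$, and with $j\le k-2$ on $[R_{j+1}/2,R_j/2]$. For large $N$, the weight in (6.9) absorbs all powers of $R_j/R_k$. Since $|a_j-a_k|\le C\sum_{j\le i<k}e_i$ and $\eta\sigma_k\le q_k^2$, this proves (6.6).

For $k\ge2$, choose $t_k\in I_k$ with $|s(t_k)|\le CR_k\sigma_k$. The same bounds, applied to (6.5), give
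$$
|P(t_k)-a_k|\le C\sum_{j\le k}2^{j-k}q_j .\tag{6.10}
$$
By the definition of $e_0$, there is also $t_1\in I_1$ with $|P(t_1)-a_0|\le Ce_0$.

*Step 3: Absorption.* Suppose that $s\ge0$ on $[-1,0]$. Then the leading term in (6.6) has a sign. Its integral over $I_k$ is at least
$$cR_k^{-\kappa-1}\int_{I_k}s\,dt=c\,(\sigma_k-\lambda^{\kappa+1}\sigma_{k+1}).$$
We integrate from $t_1$ to $t_K$, and use $\sigma_0+\sigma_1\le Ce_0$ and (6.4). This yields
$$
P(t_K)+c\sum_{k\le K}\sigma_k\le a_0+Ce_0+C\sigma_K+C\eta\sum_{k\le K}\sigma_k .
$$
If $\eta_0$ is small, the last term is absorbed on the left. Since $P(t_K)$ and $\sigma_K$ are bounded, we conclude that $\sum\sigma_k<\infty$. By (6.4), $q_k\to0$. Hence (6.10) gives
$$\limsup_{k\to\infty} a_k\le a_0+Ce_0.$$

By Lemmas 6.1 and 6.2, there is a time in $[-R_k^\kappa,0]$ at which $|\theta(s(t))-a_k|\le Cq_k$. As $\theta$ and $s$ are continuous, $a_k\to\theta(0)$. This proves the first inequality in (4.6). If $s\le0$, the leading term has the opposite sign, and the same argument applies to $-P$. ∎

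## 7. Construction of solutions

We prove Theorem 3.1. By Proposition 4.3(ii), the case $n=2$ follows by letting $n\uparrow2$, so we assume $n<2$. We use mass coordinates, as in [19], and lift the film at its endpoints; compare [7].

*Step 1: A regularized problem.* Let $\alpha>0$. We start from $h_{\rm in}+\alpha$ on the initial interval, with mass $M_\alpha$. Let $X(t,m)$, $0\le m\le M_\alpha$, be the position of the particle with mass label $m$, and put $u=X_m=1/h$. On the set of $X\in H^2$ with $u>0$ and $u=1/\alpha$ at both ends, consider
$$
E_\alpha=\int_{s_-}^{s_+}\big(\tfrac12h_x^2+\tfrac12\theta^2+\alpha^4h^{-2}\big)dx=\int\big(\tfrac12u^{-5}u_m^2+\alpha^4u^3\big)dm+\tfrac12\int_{s_-}^{s_+}\theta^2dx .
$$
Here $s_\pm$ are the boundary values of $X$. With $\Pi_\alpha=\Pi+3\alpha^4h^{-2}$, we solve the gradient flow
$$
u^{n-1}X_t=\partial_m\Pi_\alpha,\qquad\alpha\dot s_\pm=\mp\big(\Pi_\alpha+\tfrac12\theta^2\big)(s_\pm).\tag{7.1}
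$$

The energy controls $\int|h_x|/h$, so $u$ is bounded above and below on its sublevel sets. We discretize time by minimizing
$$E_\alpha(X)+\frac1{2\tau}\Big(\int u_{\rm old}^{n-1}|X-X_{\rm old}|^2dm+\alpha\sum_\pm|s_\pm-s_{\pm,\rm old}|^2\Big).$$
Comparison with $X_{\rm old}$ bounds $X$ in $L^\infty H^2\cap H^1L^2$ and $s_\pm$ in $H^1$, on bounded time intervals. The Euler–Lagrange equation bounds $\Pi_\alpha$ in $L^2H^1$. Since $\Pi=\frac23u^{-5/2}(u^{-3/2})_{mm}$, it follows that $X$ is bounded in $L^2H^4$. By the Aubin–Lions lemma, the limit $\tau\to0$ is a global solution of (7.1) in these classes.

Extended by zero, $h$ solves $h_t+J_x=0$ with $J=h^{n-1}\partial_x\Pi_\alpha$. If $\phi$ is constant near each of the points $s_\pm$, then
$$
\frac d{dt}\int_{s_-}^{s_+}\big(\tfrac12h_x^2+\tfrac12\theta^2+\alpha^4h^{-2}\big)\phi=-\int J\big((\phi h_x)_x+2\alpha^4\phi h^{-3}\big)_x-\alpha\sum_\pm\phi(s_\pm)\dot s_\pm^2 .\tag{7.2}
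$$
The chain rule is justified by mollifying $X$ in time. For $\phi=1$, (7.2) bounds the energy and the time integral of
$$D_\alpha=\int h^{n-2}|\partial_x\Pi_\alpha|^2+\alpha\sum_\pm\dot s_\pm^2$$
uniformly in $\alpha$. These bounds control the length of the support and the motion of the centre of mass. With the equation, they also give a subsequence $h_\alpha$ that converges uniformly on bounded time intervals to a continuous function $h$.

*Step 2: The limit at a fixed time.* Consider a time and a subsequence along which $D_\alpha$ is bounded. After a further extraction, the endpoints converge, and $\Pi_\alpha$ converges uniformly to some $\Pi_*\in H^1$. At the endpoints, $\Pi_*=-\frac12\theta^2$.

At an interior minimum of $h_\alpha$ we have $\Pi\ge0$. Hence, if $x_\alpha$ is a global minimum point,
$$
\max3\alpha^4h_\alpha^{-2}\le\max\{3\alpha^2,\Pi_\alpha(x_\alpha)\}.\tag{7.3}
$$
So the stress $\Pi$ of $h_\alpha$ is bounded, and $h_{\alpha,xx}>0$ wherever $|h_{\alpha,x}|$ exceeds some constant. Near the endpoints $\sqrt{h_\alpha}$ is uniformly concave, so $h_{\alpha,x}(s_-)>0>h_{\alpha,x}(s_+)$ for small $\alpha$. These two facts bound the maximum and the minimum of $h_{\alpha,x}$. Thus the $h_\alpha$ are uniformly Lipschitz on $(s_-,s_+)$.

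We claim that $\Pi_*\le0$ at the zeros of $h$. Since $n<2$, $\Pi_*$ is constant on every interval where $h$ vanishes. If the claim failed, $\Pi_*$ would therefore be positive at an endpoint of a component of $\{h>0\}$. Near this endpoint we would have $h_{xx}\ge c/h$, which is impossible for a Lipschitz function.

The points $x_\alpha$ accumulate only at zeros of $h$. So (7.3) gives $\alpha^4h_\alpha^{-2}\to0$ uniformly, and the stresses $\Pi$ of $h_\alpha$ converge uniformly to $\Pi_*$. The proof of Proposition 4.3(i) now applies. It shows that $h$ is a drop with $\vartheta_\pm=\theta(s_\pm)$, that the endpoints converge to $s_\pm$, and that the slopes converge in $L^2$.

*Step 3: Conclusion.* As in the proof of Proposition 4.3(ii), the convergences of Step 2 hold for a.e. $t$ along a subsequence, and the fluxes converge weakly. The energies also converge at $t=0$. Hence $h$ is a weak solution, and (7.2) passes to the limit as (2.2). ∎
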